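# A short proof of potential automorphy for $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian proved that every semisimple mod $l$ representation of the Galois group of a CM field is potentially ordinarily automorphic. We give a shorter proof, uniform in the dimension and in $l$, including $l=2$. It uses the same automorphy lifting theorem. It needs no log geometry, no classification of groups generated by transvections, no Poitou–Tate duality and no earlier potential automorphy theorem.

## 1. Introduction

For each prime $\ell$ fix an isomorphism $\iota_\ell:\overline{\mathbb Q}_\ell\to\mathbb C$. Write $r_\ell(\pi)$ for the semisimple Galois representation attached by [HLTT] to $\iota_\ell$ and a regular algebraic cuspidal $\pi$. Frobenius means geometric Frobenius, and the cyclotomic character $\epsilon$ has Hodge–Tate weight $-1$.

An $n$-dimensional $\ell$-adic representation of the Galois group of an $\ell$-adic field is *ordinary of weight $0$* if it is upper triangular with diagonal characters equal to $1,\epsilon^{-1},\dots,\epsilon^{1-n}$ on an open subgroup of inertia. This is the case $\lambda=0$ of "ordinary with regular Hodge–Tate weights" in [Q1, Definition 1.2].

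**Theorem 1.** *Let $F$ be a CM field, $F^{\rm av}/F$ a finite extension, $n\ge2$, and $l$ any prime. Let $\bar r:G_F\to GL_n(\overline{\mathbb F}_l)$ be continuous and semisimple. There exist a CM field $L$, Galois over $\mathbb Q$ and linearly disjoint from the Galois closure of $F^{\rm av}/\mathbb Q$, and a regular algebraic cuspidal representation $\pi$ of $GL_n(\mathbb A_{F'})$, where $F'=FL$, such that:*

1. *$r_l(\pi)$ lifts $\bar r|_{G_{F'}}$;*
2. *$r_l(\pi)$ is potentially crystalline and ordinary of weight $0$ at every place above $l$;*
3. *$\pi$ is $\iota_l$-ordinary.*

The extension $F'/F$ is CM, Galois and linearly disjoint from $F^{\rm av}$. So Theorem 1 contains Qian's main theorem [Q1, Theorem 1.1]. The consequence for $l$-adic representations is Corollary 6.2.

### Previous work

The strategy is due to Taylor and Harris–Shepherd-Barron–Taylor [HSBT]. One finds a member of a family of motives which realises $\bar r$ modulo $l$ and an automorphic representation modulo a second prime, and then applies a lifting theorem. Polarised representations were treated in [HSBT, BLGHT, BLGGT].

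Qian [Q1] removed the polarisation, using the lifting theorem of [ACC+] and a carefully chosen summand of the cohomology of the Dwork family. He proved ordinarity by log geometry in a separate paper [Q2]. Boxer–Calegari–Gee–Newton–Thorne [BCGNT, Proposition 4.2.6] later found crystalline ordinary fibres in Qian's family, using the theorem of Drinfeld–Kedlaya [DK] on slopes. Matsumoto [Ma] and A'Campo [A'C] gave refinements and variants, also based on the Dwork family.

### What is new

Each of the four main steps of the known proof is replaced by a simpler one.

* **Monodromy.** We use a hypergeometric family whose monodromy at $t=1$ is a reflection of large order, rather than a transvection. Dickson's list of subgroups of $PGL_2$ then suffices. This replaces the classification of transvection groups, the combinatorial choice of a character, and the separate case $n=2$.
* **Determinants.** We match projective representations, and read off the determinant at a cusp. This removes the Gauss sum computation and the extraction of an $n$-th root by Poitou–Tate duality.
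* **Ordinarity.** One application of the trace formula produces ordinary fibres with good reduction. This replaces [Q2], or alternatively [DK].
* **The automorphic input.** We induce a Hecke character. This replaces the potential automorphy of symmetric powers of an elliptic curve, and it makes decomposed genericity immediate.

The change of family is also what permits $l=2$. The classification used in [Q1] holds only in odd characteristic. For $n=l=2$ the residual Dwork monodromy group used there is generated by two involutions, so it is dihedral. See [Ya] for the Dwork family in characteristic $2$.

The sheaves we use are Katz's [Ka], and describing their monodromy by rank one perturbations follows Levelt and Beukers–Heckman [BH]. Induced representations are the classical starting point for potential automorphy, as in [HSBT]. The use of Weil restriction in §5 follows [BLGGT, Q1]. No result of [Q1], [Q2] or [BCGNT] is used.

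## 2. The family

Fix an integer $N>n$. Put
$$E=\mathbb Q(\zeta_N)\subset\mathbb C,\qquad \mathcal O=\mathbb Z[\zeta_N,1/N],\qquad T=\mathbb P^1_{\mathcal O}\smallsetminus\{0,1,\infty\}.$$
In §§2–4, $\ell$ denotes a prime not dividing $N$. Let $E_\ell$ be the closure of $\iota_\ell^{-1}E$ in $\overline{\mathbb Q}_\ell$, and $k_\ell=\mathbb F_\ell(\zeta_N)$ its residue field. Define $f:Y\to T$ by
$$Y_t=\{(u_i,y_i)_{1\le i\le n}\in\mathbb G_m^{2n}:\ u_i^N+y_i^N=1,\ \ (u_1\cdots u_n)^N=t\}.$$
The group $\Delta=\mu_N^{2n}$ acts by $(u_i,y_i)\mapsto(a_iu_i,b_iy_i)$. Let $\chi:\Delta\to E^\times$ be the character $\prod_i b_i^{\,i}$, and put
$$\mathcal V_\ell=(R^{n-1}f_!E_\ell)^\chi .$$
This is a sheaf on $T[1/\ell]$. We write $V_{\ell,t}$ for its fibre at $t$.

**Lemma 2.1.** *There is a smooth projective $\overline Y\to T$ with $\Delta$-action, containing $Y$, such that $\overline Y\smallsetminus Y$ is a union of smooth $\Delta$-stable divisors with normal crossings relative to $T$.*

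*Proof.* Let $T'\to T$ be the finite étale cover $s^N=t$. Choose a smooth projective toric compactification $X$ of the torus with coordinates $u_1,\dots,u_{n-1}$. Take its fan fine enough that these coordinates and their product extend to morphisms $X\to\mathbb P^1$. With $u_n=s/(u_1\cdots u_{n-1})$ we obtain a morphism $T'\times X\to(\mathbb P^1)^n$. Let $C$ be the projective Fermat curve $u^N+y^N=1$, mapped to $\mathbb P^1$ by $u$, and put
$$\overline Y=(T'\times X)\times_{(\mathbb P^1)^n}C^n .$$
The group $\Delta$ acts. The boundary consists of the preimages of the toric divisors and the divisors $y_i=0$.

Let $z$ be a geometric point of $T'\times X$, and put $I=\{i:u_i(z)^N=1\}$. Since $t\ne1$, we have $|I|<n$. Choose a toric chart $\mathbb A^a\times\mathbb G_m^b$ in which $z$ lies over $0\times\mathbb G_m^b$. Ignoring the factor $s$, any $n-1$ of the $u_i$ form a basis of the character lattice. Those with $i\in I$ are units at $z$, so they are part of a basis of the characters of $\mathbb G_m^b$.

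Hence the functions $1-u_i^N$ for $i\in I$, together with the coordinates of $\mathbb A^a$, are part of a system of relative local coordinates at $z$. The map $C\to\mathbb P^1$ is étale away from $u^N=1$. So, étale locally, $\overline Y$ is obtained by extracting $N$-th roots of the coordinates $1-u_i^N$ with $i\in I$. ∎

Let $\overline Y^{(j)}$ be the disjoint union of the $j$-fold intersections of these divisors, with $\overline Y^{(0)}=\overline Y$. There is a $\Delta$-equivariant spectral sequence of sheaves, with stalks
$$E_1^{j,i}=H^i(\overline Y_t^{(j)})\ \Longrightarrow\ H_c^{i+j}(Y_t).\tag{1}$$
In particular all $R^if_!E_\ell$ are lisse.

We use the following case of Katz's basic theorem on hypergeometric sheaves.

> **Katz** [Ka, Theorem 8.4.2]. Let $\rho_1,\dots,\rho_n$ be nontrivial multiplicative characters of a finite field. On $\mathbb G_m\smallsetminus\{1\}$, the multiplicative $!$-convolution of the Kummer sheaves $\mathcal L_{\rho_i(1-x)}$ is concentrated in degree $n-1$. There it is lisse of rank $n$, tame, and pure of weight $n-1$. Its local monodromy is a single unipotent Jordan block at $0$, is a pseudoreflection at $1$, and has characters $\rho_1,\dots,\rho_n$ at $\infty$.

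(Katz's normalisation differs by a constant twist by $n$ Gauss sums.)

**Proposition 2.2.**

(a) *The sheaf $\mathcal V_\ell$ is lisse of rank $n$ and pure of weight $n-1$. In characteristic $0$ its geometric monodromy group is topologically generated by elements $A$ and $R$, where $A$ is a single unipotent Jordan block, $R-1$ has rank one, and $RA$ has eigenvalues $\zeta,\zeta^2,\dots,\zeta^n$ for a primitive $N$-th root of unity $\zeta$.*

(b) *Let $\kappa$ be a field over $\mathcal O[1/\ell]$. On $T_\kappa$ the sheaf $(\det\mathcal V_\ell)^{\otimes N}$ is geometrically trivial. The decomposition group at $0$ preserves a full flag ${\rm Fil}_1\subset\dots\subset{\rm Fil}_n$. It acts on the graded pieces by $\psi,\psi\epsilon^{-1},\dots,\psi\epsilon^{1-n}$, for some unramified $E_\ell$-valued character $\psi$.*

(c) *Let $K$ be a non-archimedean local field of characteristic $0$, and let $t\in T(\mathcal O_K)$ have reduction $\bar t$. Then $V_{\ell,t}$ is crystalline if $\ell$ is the residue characteristic, and unramified otherwise. In both cases the characteristic polynomial of (linearised) Frobenius is a polynomial $P_{\bar t}\in E[X]$ that depends only on $\bar t$, and not on $\ell$.*

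(d) *In the crystalline case, the Hodge–Tate weights are $0,1,\dots,n-1$ for every embedding $K\to\overline{\mathbb Q}_\ell$.*

*Proof.* (a) The functions $x_i=u_i^N$ make $Y_t$ a $\Delta$-torsor over $\{x_1\cdots x_n=t,\ x_i\ne1\}$, and $y_i^N=1-x_i$. So over a finite residue field of $\mathcal O[1/\ell]$, the complex $(Rf_!E_\ell)^\chi$ is Katz's convolution with $\rho_i=\rho^i$, for a character $\rho$ of order $N$.

This gives the rank and the weight, and shows that $(R^if_!E_\ell)^\chi=0$ for $i\neq n-1$. By Abhyankar's lemma, the local monodromy at $0,1,\infty$ is the same on all geometric fibres of $T[1/\ell]$. Take $A$ and $R$ to be the monodromies around $0$ and $1$.

(b) The first claim follows from the local monodromy. The logarithm of the monodromy at $0$ is a nilpotent map $\mathcal V_\ell\to\mathcal V_\ell(-1)$ of rank $n-1$, equivariant for the decomposition group. The kernels of its powers form the required flag.

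(c) By (1), in the Grothendieck group,
$$(-1)^{n-1}[V_{\ell,t}]=\sum_{i,j}(-1)^{i+j}\,[H^i(\overline Y_t^{(j)})^\chi].\tag{2}$$
The term $E_1^{j,i}$ is pure of weight $i$, so (1) degenerates at $E_2$. Purity of $\mathcal V_\ell$ then gives
$$V_{\ell,t}=\ker\big(H^{n-1}(\overline Y_t)\to H^{n-1}(\overline Y_t^{(1)})\big)^\chi.\tag{3}$$
Each $\overline Y_t^{(j)}$ is smooth and projective over $\mathcal O_K$. So every term in (2) and (3) is unramified, or crystalline by the comparison theorem [Fa].

For $g\in\Delta$ and $a\ge1$, the alternating trace of $g\,{\rm Frob}^a$ on the cohomology of $\overline Y^{(j)}_{\bar t}$ is its number of fixed points. This holds in both étale and crystalline cohomology. Project to the $\chi$-part and use (2): the traces of all powers of Frobenius lie in $E$ and are independent of $\ell$.

(d) By (3) and the comparison theorem, the weights are the jumps of the Hodge filtration on the Betti version of (3) at a complex point, with $\chi$ replaced by a Galois conjugate. The sum of these local systems over all conjugates of $\chi$ is a polarisable rational variation of Hodge structure of weight $n-1$. Its jumps lie in $[0,n-1]$.

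By Schmid [Sc, Theorem 6.16], it has a $\Delta$-equivariant limit mixed Hodge structure at $t=0$, on which $\log A$ has type $(-1,-1)$. On each eigenspace the limit Hodge filtration has the same jumps as the original one. In Deligne's bigrading, $\log A$ maps $I^{a,b}$ to $I^{a-1,b-1}$. Since $(\log A)^{n-1}\ne0$ on each eigenspace, $n$ distinct jumps occur there. They must be $0,\dots,n-1$. ∎

## 3. Ordinary fibres

The *slopes* of a Frobenius over a finite field $\kappa$ of characteristic $\ell$ are the $\ell$-adic valuations of its eigenvalues, normalised so that $\#\kappa$ has valuation $1$. The next lemma is standard.

**Lemma 3.1.** *Let $K/\mathbb Q_\ell$ be finite. Let $V$ be an $n$-dimensional crystalline $E_\ell$-representation of $G_K$, with Hodge–Tate weights $0,\dots,n-1$ at every embedding and slopes $\nu_0\le\dots\le\nu_{n-1}$. Then the $\nu_i$ have denominators at most $n[E_\ell:\mathbb Q_\ell]$, and*
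$$\nu_0+\dots+\nu_{j-1}\ge\tbinom j2,\quad\text{with equality for }j=n.$$
*If $\nu_i=i$ for all $i$, then $V$ is ordinary of weight $0$.*

*Proof.* Regard $V$ as a $\mathbb Q_\ell$-representation, which multiplies all multiplicities by $[E_\ell:\mathbb Q_\ell]$. The denominators of the slopes of an isocrystal are at most its rank. The inequalities say that the Newton polygon lies above the Hodge polygon.

Suppose $\nu_i=i$ for all $i$. Consider the part of $D_{\rm cris}(V)$ of slope $\le i$. Its Newton number equals the smallest possible Hodge number of a subobject of that dimension. So it is weakly admissible, with Hodge weights $0,\dots,i$. These subobjects give a full $E_\ell$-flag in $V$. The $i$-th graded piece is crystalline with all weights equal to $i$, so it is an unramified twist of $\epsilon^{-i}$. ∎

Call a closed point $\bar t$ of $T$ of characteristic $\ell$ *ordinary* if $\iota_\ell^{-1}P_{\bar t}$ has slopes $0,1,\dots,n-1$. By Proposition 2.2 and Lemma 3.1, $V_{\ell,t}$ is then crystalline and ordinary of weight $0$ for every lift $t\in T(\mathcal O_K)$ of $\bar t$.

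**Proposition 3.2.** *For every residue field $\kappa=\mathbb F_q$ of $\mathcal O$ of characteristic $\ell$, the curve $T_\kappa$ has an ordinary closed point.*

*Proof.* Choose a prime $\ell'\nmid N\ell$, and let $\mathcal V=\mathcal V_{\ell'}$ on $T_\kappa$. We measure its Frobenius eigenvalues $\ell$-adically, through $\iota_\ell^{-1}\iota_{\ell'}$. Consider the pure lisse sheaf
$$\mathcal W=\bigotimes_{j=1}^{n-1}\Big(\textstyle\bigwedge^j\mathcal V\otimes\epsilon^{\binom j2}\Big).$$
Its smallest slope at a closed point $\bar t$ is $\sum_j\big(\nu_0+\dots+\nu_{j-1}-\binom j2\big)$, where the $\nu_i$ are the slopes of $P_{\bar t}$. Apply Lemma 3.1 to any lift of $\bar t$. It gives a constant $\delta>0$ such that this sum is at least $\delta$ whenever $\bar t$ is not ordinary.

Suppose that no point is ordinary. By the trace formula,
$$S_a:=\sum_{\bar t\in T(\mathbb F_{q^a})}{\rm tr}({\rm Frob}_{\bar t}\mid\mathcal W)={\rm tr}({\rm Frob}^a\mid H^2_c)-{\rm tr}({\rm Frob}^a\mid H^1_c),$$
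where $H^i_c=H^i_c(T_{\bar\kappa},\mathcal W)$. Every term on the left has valuation at least $a\delta$ times that of $q$. So $S_a\to0$.

Write the right side as $\sum_\beta n_\beta\beta^a$ with distinct $\beta$. By Vandermonde, each $n_\beta\beta^a$ is a fixed linear combination of finitely many consecutive terms $S_a,S_{a+1},\dots$, and so tends to $0$. If $\mathcal W$ has weight $w$, then $H^2_c$ has weight $w+2$, while $H^1_c$ has weights at most $w+1$ by Deligne [De]. So there is no cancellation between them. Therefore *no eigenvalue on $H^1_c$ is an $\ell$-adic unit*.

We now produce such a unit from the cusp. By Proposition 2.2(b), Frobenius at $0$ acts on the graded pieces of $\mathcal V$ by $u,uq,\dots,uq^{n-1}$ for some $u$. A power of $\det\mathcal V$ is geometrically trivial, so $\det\mathcal V$ has the same slope at $0$ as at closed points, namely $\binom n2$. Hence $u$ is a unit. The line
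$$\bigotimes_j\Big(\textstyle\bigwedge^j{\rm Fil}_j\otimes\epsilon^{\binom j2}\Big)$$
lies in the inertia invariants $\mathcal W^{I_0}$, and Frobenius acts on it by a power of $u$. Finally, there is an exact sequence
$$0\to H^0(T_{\bar\kappa},\mathcal W)\to\mathcal W^{I_0}\oplus\mathcal W^{I_1}\oplus\mathcal W^{I_\infty}\to H^1_c .$$
A global section with zero image in $\mathcal W^{I_1}$ is zero, so $\mathcal W^{I_0}$ injects into $H^1_c$. This is a contradiction. ∎

## 4. Monodromy

> **Dickson** [Di, Ch. XII]. A finite subgroup of $PGL_2(\overline{\mathbb F}_\ell)$ fixes a point of $\mathbb P^1$, or is dihedral, $A_4$, $S_4$ or $A_5$, or is conjugate to $PSL_2(k')$ or $PGL_2(k')$ for a finite subfield $k'$.

Say that $N$ is *good for $\ell$* if:

* $N$ is prime to $\ell n(n+1)$;
* $-1$ is not a power of $\ell$ modulo $N$;
* $[k_\ell:\mathbb F_\ell]>n(n+1)$ and $\mathbb F_\ell^\times\subset(k_\ell^\times)^n$.

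In particular $N>n(n+1)\ge6$.

**Lemma 4.1.** *Let $N$ be good for $\ell$, put $k=k_\ell$, and let $\zeta\in k^\times$ have order $N$. Suppose that $A,R\in GL_n(k)$, that $A$ is unipotent, that $R-1$ has rank at most one, and that $RA$ has eigenvalues $\zeta,\dots,\zeta^n$. Then $\Gamma=\langle A,R\rangle$ contains $SL_n(k)$.*

*Proof.* Put $d=n(n+1)/2$ and $\xi=\det R=\zeta^d$. Then $\xi$ has order $N$. No automorphism of $k$ inverts $\xi$, so $k=\mathbb F_\ell(\xi+\xi^{-1})$.

Write $R=1+(\xi-1)\,v\otimes\phi$, with $v$ a vector, $\phi$ a linear form and $\phi(v)=1$. Put
$$v_j=A^jv,\qquad\phi_j=\phi A^{-j},\qquad R_j=A^jRA^{-j}=1+(\xi-1)\,v_j\otimes\phi_j.$$

*Step 1: the vectors are in general position.* The determinant formula for a rank one perturbation gives
$$1+(1-\xi)\sum_{j\ge1}\phi(v_j)x^j=\frac{\det(1-xRA)}{\det(1-xA)}=\frac{\prod_{i=1}^n(1-\zeta^ix)}{(1-x)^n}.\tag{4}$$
The right side has a pole of order $n$ at $x=1$, so $\phi((A-1)^{n-1}v)\ne0$. Hence $v_0,\dots,v_{n-1}$ is a basis of $k^n$, and $\phi_0,\dots,\phi_{n-1}$ is a basis of its dual.

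Fix $1\le j<n$. Let $c_j(z)\in\mathbb Z[z]$ be the coefficient of $x^j$ in $\prod_i(1-z^ix)/(1-x)^n$. It has leading coefficient $\pm1$ and degree $n+(n-1)+\dots+(n-j+1)<d$. By (4), and by the same identity for $A^{-1}$ and $R^{-1}$,
$$\phi(v_j)\,\phi_j(v)=\frac{c_j(\zeta)\,c_j(\zeta^{-1})}{(1-\zeta^d)(1-\zeta^{-d})}.$$
If this were $0$ or $1$, then $\zeta$ would satisfy a nonzero polynomial over $\mathbb F_\ell$ of degree at most $2d$. But $[k:\mathbb F_\ell]>2d$. Thus
$$\phi(v_j)\,\phi_j(v)\ne0,1.\tag{5}$$

*Step 2: two reflections give $SL_2(k)$.* By (5), $k^n=U\oplus U'$, where $U=\langle v,v_j\rangle$ is a plane and $U'=\ker\phi\cap\ker\phi_j$. The group $H=\langle R,R_j\rangle$ preserves $U$ and fixes $U'$ pointwise.

Again by (5), $R$ and $R_j$ have no common eigenline in $U$. Their images in $PGL(U)$ have order $N>5$. So the image of $H$ fixes no point of $\mathbb P^1$ and is not $A_4$, $S_4$ or $A_5$. It is not dihedral, since elements of order greater than $2$ in a dihedral group have the same fixed points.

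By Dickson, the image is conjugate to $PSL_2(k')$ or $PGL_2(k')$. The invariant ${\rm tr}^2/\det$ of $R|_U$ is $\xi+\xi^{-1}+2$, so $k'\supset k$. Comparing orders, the commutator subgroup $[H,H]\subset SL(U)$ maps onto $PSL(U)$. As $SL(U)$ is perfect, $[H,H]=SL(U)$.

*Step 3: conclusion.* For all $c\in k$ and $1\le j<n$, Step 2 shows that $\Gamma$ contains
$$1+c\,v\otimes(\phi_j-\phi_j(v)\phi)\qquad\text{and}\qquad1+c\,(v_j-\phi(v_j)v)\otimes\phi.$$
The forms $\phi_j-\phi_j(v)\phi$ span the annihilator of $v$, and the vectors $v_j-\phi(v_j)v$ span $\ker\phi$. So, in a basis adapted to $kv\oplus\ker\phi$, the group $\Gamma$ contains all elementary matrices in the first row and the first column. These generate $SL_n(k)$. ∎

Choose a $\pi_1(T_E)$-stable lattice in $\mathcal V_\ell$. Its reduction gives $\overline{\mathcal V}_\ell:\pi_1(T_E)\to GL_n(k_\ell)$. Note that a matrix maps into $PSL_n(k_\ell)\subset PGL_n(k_\ell)$ exactly when its determinant is an $n$-th power.

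**Proposition 4.2.** *Let $N$ be good for every $\ell$ in a finite set $\Sigma$. The projectivisations of the $\overline{\mathcal V}_\ell$ define a homomorphism*
$$\alpha:\pi_1(T_E)\to\mathcal G:=\prod_{\ell\in\Sigma}PSL_n(k_\ell),$$
*which is surjective on the geometric fundamental group.*

*Proof.* The group $\pi_1(T_E)$ is generated by the geometric fundamental group and the decomposition group at $0$. By Proposition 2.2(b), the determinant takes values in $\mu_N$ on the first and equals $\bar\psi^n\bar\epsilon^{-\binom n2}$ on the second. Since $N$ is good, all these values are $n$-th powers. So $\alpha$ lands in $\mathcal G$.

By Lemma 4.1, the geometric image surjects onto each factor. In the factor indexed by $\ell$, the image of $A$ is nontrivial and has $\ell$-power order. So some power of $A$ is nontrivial in that factor and trivial in all the others. The geometric image therefore meets each factor in a nontrivial normal subgroup. The factors are simple, so it contains them all. ∎

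## 5. Realising residual representations

**Theorem 5.1.** *Let $F$ be a number field and $D\supset F$ a finite Galois extension of $\mathbb Q$. Let $\Sigma$ be a nonempty finite set of primes, and let $\bar r_\ell:G_F\to GL_n(\overline{\mathbb F}_\ell)$ be continuous for each $\ell\in\Sigma$. There exist an integer $N$, a Galois CM field $L\supset E$ with $L\cap D=\mathbb Q$, and a point $t\in T(FL)$, such that for each $\ell\in\Sigma$:*

1. *at every place of $FL$ above $\ell$, the point $t$ reduces to an ordinary closed point of $T$;*
2. *$V_{\ell,t}\otimes\eta_\ell$ lifts $\bar r_\ell|_{G_{FL}}$ for some character $\eta_\ell$ of finite order.*

*Proof. Choice of $N$.* Let $b$ be a positive integer divisible by $n(n+1)$, by the primes in $\Sigma$, and by the primes ramified in $D$. For $\ell\in\Sigma$, take $Q=\ell^a$ with $a$ so divisible that:

* $a>n(n+1)$, and $Q\equiv0$ or $1$ modulo each prime dividing $b$;
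* $\bar r_\ell$ takes values in $GL_n(\mathbb F_Q)$;
* $\mathbb F_\ell^\times$ and the image of $\det\bar r_\ell$ lie in $(\mathbb F_Q^\times)^n$.

Put $N_\ell=1+Q+\dots+Q^b$ and $e=a(b+1)$. Then $N_\ell\equiv1$ modulo each prime dividing $b$. Also $N_\ell$ divides $\ell^e-1$ and exceeds $\ell^{e/2}+1$. So $\ell$ has order exactly $e$ modulo $N_\ell$, and $-1$ is not a power of $\ell$ modulo $N_\ell$.

Let $N=\prod_\ell N_\ell$. Then $k_\ell\supset\mathbb F_Q$ and $N$ is good for $\ell$, for each $\ell\in\Sigma$. Moreover $E\cap D=\mathbb Q$, by ramification.

*The twisted cover.* The projectivisations of the $\bar r_\ell$ give $\beta:G_{FE}\to\mathcal G$. Let $\gamma\in\pi_1(T_{FE})$ act on the set $\mathcal G$ by $g\mapsto\alpha(\gamma)\,g\,\beta(\gamma)^{-1}$. This defines a finite étale cover $Z\to T_{FE}$, which is geometrically connected by Proposition 4.2.

Suppose $t\in T(F')$ lifts to $Z(F')$, for a finite extension $F'/FE$. Then $\overline V_{\ell,t}$ and $\bar r_\ell|_{G_{F'}}$ have conjugate projectivisations, so they differ by a character. Its Teichmüller lift $\eta_\ell$ satisfies condition 2.

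*Finding a point.* We use the following theorem.

> **Moret-Bailly** [MB]; see [HSBT, Proposition 2.1]. Let $W/\mathbb Q$ be a smooth geometrically connected variety with $W(\mathbb R)\ne\emptyset$. For $\ell\in\Sigma$, let $\Omega_\ell\subset W(\overline{\mathbb Q}_\ell)$ be nonempty, open and Galois stable. Then there is a totally real Galois number field $L_0$, linearly disjoint from any prescribed number field, and a point of $W(L_0)$ lying in $\Omega_\ell$ under every embedding $L_0\to\overline{\mathbb Q}_\ell$.

Take $W={\rm Res}_{FE/\mathbb Q}Z$. It has real points because $FE$ is totally imaginary. A point of $W(\overline{\mathbb Q}_\ell)$ is a tuple of points of $Z$, indexed by the embeddings $FE\to\overline{\mathbb Q}_\ell$. Let $\Omega_\ell$ consist of the tuples whose images in $T$ all reduce to ordinary closed points. This set is open and Galois stable. It is nonempty by Proposition 3.2.

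Choose $L_0$ linearly disjoint from $DE$, and put $L=L_0E$. Then $L\cap D=\mathbb Q$ and $W(L_0)=Z(FL)$. The image $t\in T(FL)$ of the resulting point has both properties. ∎

## 6. Automorphy

We recall two definitions from [ACC+, §§4.3 and 6.2].

A mod $p$ representation of $G_F$ is *decomposed generic* if there is a prime $q\ne p$, split completely in $F$, with the following property. At every place above $q$ the representation is unramified, and its Frobenius eigenvalues satisfy $\alpha_i/\alpha_j\ne q$ for $i\ne j$.

An absolutely irreducible finite group $H\subset GL_n(\overline{\mathbb F}_p)$ is *enormous* if:

* it has no nontrivial quotient of $p$-power order;
* $H^0(H,{\rm ad}^0)=H^1(H,{\rm ad}^0)=0$;
* every simple submodule of ${\rm ad}^0$ has a nonzero vector fixed by some regular semisimple element of $H$.

**Theorem 6.1** ([ACC+, Theorem 6.1.2]). *Let $F$ be a CM field and $\rho:G_F\to GL_n(\overline{\mathbb Q}_p)$ a continuous representation. Suppose that:*

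1. *$\rho$ is unramified almost everywhere, and above $p$ it is potentially semistable and ordinary with regular Hodge–Tate weights;*
2. *$\bar\rho$ is absolutely irreducible and decomposed generic, and $\bar\rho(G_{F(\zeta_p)})$ is enormous;*
3. *$p>n$, and $\bar\rho(\sigma)$ is scalar for some $\sigma\in G_F\smallsetminus G_{F(\zeta_p)}$;*
4. *$\bar\rho\cong\overline{r_p(\pi_0)}$ for an $\iota_p$-ordinary regular algebraic cuspidal $\pi_0$.*

*Then $\rho\cong r_p(\Pi)$ for an $\iota_p$-ordinary regular algebraic cuspidal $\Pi$, whose weight is that of $\rho$.*

We also use the standard test for $\iota_\ell$-ordinarity; see [Ge, §5] and [BLGGT, §2.1].

> **(O)** Let $\pi$ have weight $\lambda$, and let $v\mid\ell$. Suppose that the integers $a_i=\lambda_{\tau,n+1-i}+i-1$ are the same for all embeddings $\tau$ inducing $v$. Suppose that $\pi_v$ is an irreducible principal series, and that $\iota_\ell^{-1}{\rm rec}(\pi_v|\det|^{(1-n)/2})$ has slopes $a_1,\dots,a_n$. Then $\pi$ is $\iota_\ell$-ordinary at $v$.

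Indeed, the Jacquet module contains the inducing characters in every order. For the order given by the slopes, the normalised $U_v$-operators have unit eigenvalues.

### Proof of Theorem 1

Let $D$ be the Galois closure of $F^{\rm av}$ over $\mathbb Q$.

**Step 1: a monomial representation.** Choose a prime $m\equiv1\pmod n$ unramified in $D$. Put $M=\mathbb Q(\zeta_m)$, and let $M_0\subset M$ be the subfield with $[M:M_0]=n$. Then $M\cap D=\mathbb Q$.

Choose a prime of $M_0$ that splits completely in $DM$. Choose $\varpi\in M^\times$ with valuation $1$ at one prime above it and valuation $0$ at the others. The $n$ conjugates of $\varpi$ over $M_0$ are then independent modulo $m$-th powers in $DM$.

Let $\theta_0:G_M\to\mu_m$ be the Kummer character of $\varpi$. By Kummer theory, ${\rm Ind}_{G_M}^{G_{M_0}}\theta_0$ maps both $G_{M_0}$ and $G_{DM_0}$ onto
$$H=\mu_m^n\rtimes\langle c\rangle,$$
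where $\mu_m^n$ is diagonal and $c$ is the permutation matrix of an $n$-cycle.

Let $D_1$ be the Galois closure of $DM(\varpi^{1/m})$ over $\mathbb Q$. Choose a prime $p\ne l$ that splits completely in $D_1$. Then $p\equiv1\pmod m$, so $p>m>n$. We regard $\theta_0$ as $p$-adic, and $H$ as a subgroup of $GL_n(\mathbb F_p)$.

*The group $H$ is enormous.* It is absolutely irreducible and has order prime to $p$, which gives the first two conditions. As $m\ge3$, the characters $x_i/x_j$ of $\mu_m^n$, for $i\ne j$, are distinct and nontrivial. So a nonzero submodule of ${\rm ad}^0$ contains either a nonzero diagonal matrix or a matrix unit $e_{ij}$.

A diagonal matrix is fixed by ${\rm diag}(1,\zeta_m,\dots,\zeta_m^{n-1})$. In the other case the submodule contains $\sum_{a=0}^{n-1}c^ae_{ij}c^{-a}\ne0$, which is fixed by $c$. Both of these elements of $H$ are regular semisimple.

**Step 2: a regular lift.** Since $M$ is CM, it has an algebraic Hecke character of infinity type $(a_\tau)$, with $a_{\bar\tau}=-a_\tau$ and all $a_\tau$ distinct. Let $\theta_1$ be the associated $p$-adic character. Replace it by a positive power so that $\bar\theta_1=1$, and put
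$$\rho_0={\rm Ind}_{G_M}^{G_{M_0}}(\theta_0\theta_1).$$
Then $\bar\rho_0$ has image $H$ and is trivial on $G_{D_1}$.

**Step 3: the fibre.** Apply Theorem 5.1 to the field $FM_0$, the Galois field $D_1(\zeta_p)$, the set $\Sigma=\{l,p\}$, and the restrictions of $\bar r$ and $\bar\rho_0$. We obtain a field $L_1$, a point $t$, and characters $\eta_l,\eta_p$. Put $L=M_0L_1$ and $F'=FL$. Then $L$ is a Galois CM field with $L\cap D=\mathbb Q$.

Since $p$ is unramified in $D_1$, we have
$${\rm Gal}(D_1L_1(\zeta_p)/\mathbb Q)={\rm Gal}(D_1/\mathbb Q)\times{\rm Gal}(L_1/\mathbb Q)\times\mathbb F_p^\times.$$
This has three consequences.

* We have $\bar\rho_0(G_{F'(\zeta_p)})=H$.
* Some $\sigma$ is trivial on $D_1L_1$ and moves $\zeta_p$. It lies in $G_{F'}$, and $\bar\rho_0(\sigma)=1$.
* By Chebotarev, some prime $q\not\equiv0,1\pmod p$ splits completely in $D_1L_1$. Frobenius elements above $q$ have trivial image, so $\bar\rho_0|_{G_{F'}}$ is decomposed generic.

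The representation $\rho_0|_{G_{F'}}$ is irreducible, and is induced from a character of the cyclic extension $MF'/F'$. By automorphic induction [AC, Ch. 3, §6; He], it equals $r_p(\pi_0)$ for a cuspidal $\pi_0$, compatibly with induction at every place. This $\pi_0$ is regular algebraic because the $a_\tau$ are distinct.

The prime $p$ splits completely in $M$. So at each place of $F'$ above $p$, the representation $\rho_0$ is a sum of potentially unramified twists of distinct powers of $\epsilon$. By (O), $\pi_0$ is $\iota_p$-ordinary.

**Step 4: lifting at $p$.** By Theorem 5.1 and §3, the representation $V_{p,t}\otimes\eta_p$ lifts $\bar\rho_0|_{G_{F'}}$, and is potentially crystalline and ordinary of weight $0$ above $p$. It is unramified almost everywhere by Proposition 2.2(c). Step 3 verifies the other hypotheses of Theorem 6.1.

Applying that theorem and twisting back, we get a regular algebraic cuspidal $\Pi$ of weight $0$ with $r_p(\Pi)\cong V_{p,t}$.

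**Step 5: returning to $l$.** Proposition 2.2(c) and Chebotarev give $r_l(\Pi)\cong V_{l,t}^{\rm ss}$. Let $\pi$ be the twist of $\Pi$ by the finite order Hecke character corresponding to $\eta_l$, so that
$$r_l(\pi)\cong V_{l,t}^{\rm ss}\otimes\eta_l.$$

Now $V_{l,t}\otimes\eta_l$ has a lattice with reduction $\bar r|_{G_{F'}}$, which is semisimple by Clifford's theorem. So the associated graded lattice in $r_l(\pi)$ has the same reduction. This proves assertion 1.

At a place $v\mid l$, the representation $V_{l,t}^{\rm ss}$ is crystalline, with the same Hodge–Tate weights and slopes as $V_{l,t}$. Lemma 3.1 proves assertion 2.

For assertion 3 we use Varma's theorem [Va]: at every $v\nmid p$, the representations $r_p(\Pi)$ and $\Pi_v$ correspond under local Langlands up to semisimplification. For $v\mid l$ it shows that ${\rm rec}(\Pi_v|\det|^{(1-n)/2})^{\rm ss}$ is unramified, with Frobenius polynomial $P_{\bar t}$. By purity the roots have equal complex absolute values, so $\Pi_v$ is an irreducible principal series. Since $\bar t$ is ordinary, (O) shows that $\Pi$ is $\iota_l$-ordinary. So is its finite order twist $\pi$. ∎

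**Corollary 6.2.** *Let $F$ be a CM field and $F^{\rm av}/F$ a finite extension. Let $r:G_F\to GL_n(\overline{\mathbb Q}_l)$ satisfy hypotheses 1–3 of Theorem 6.1 with $p=l$. Then $r|_{G_{F'}}$ is ordinarily automorphic for some finite CM Galois extension $F'/F$ linearly disjoint from $F^{\rm av}$.*

This is [Q1, Theorem 1.4], with the hypothesis $l>n$ made explicit. That hypothesis is not listed there, but it belongs to the lifting theorem which the proof there invokes. Theorem 1 has no such restriction.

*Proof.* Enlarge $F^{\rm av}$ to a Galois extension $D/\mathbb Q$ containing $\zeta_l$ and the field cut out by $\bar r$. Apply Theorem 1. Since $L\cap D=\mathbb Q$, the image of $\bar r\times\bar\epsilon$ does not shrink on $G_{F'}$.

Decomposed genericity of a prime depends only on its Frobenius class in the Galois closure of the field cut out by $\bar r\times\bar\epsilon$. That closure lies in $D$. So, by Chebotarev, some decomposed generic prime for $\bar r$ splits completely in $L$. Thus hypotheses 1–3 hold over $F'$, and Theorem 1 supplies hypothesis 4. ∎

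## References

[A'C] L. A'Campo, *Dwork motives, monodromy and potential automorphy*, arXiv:2407.16481.

[ACC+] P. Allen, F. Calegari, A. Caraiani, T. Gee, D. Helm, B. Le Hung, J. Newton, P. Scholze, R. Taylor, J. Thorne, *Potential automorphy over CM fields*, Ann. of Math. 197 (2023).

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120 (1989).

[BCGNT] G. Boxer, F. Calegari, T. Gee, J. Newton, J. Thorne, *The Ramanujan and Sato–Tate conjectures for Bianchi modular forms*, arXiv:2309.15880.

[BH] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).

[BLGGT] T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, *Potential automorphy and change of weight*, Ann. of Math. 179 (2014).

[BLGHT] T. Barnet-Lamb, D. Geraghty, M. Harris, R. Taylor, *A family of Calabi–Yau varieties and potential automorphy II*, Publ. RIMS 47 (2011).

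[De] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[Di] L. E. Dickson, *Linear groups, with an exposition of the Galois field theory*, Teubner, 1901.

[DK] V. Drinfeld, K. Kedlaya, *Slopes of indecomposable $F$-isocrystals*, Pure Appl. Math. Q. 13 (2017).

[Fa] G. Faltings, *Crystalline cohomology and $p$-adic Galois representations*, in Algebraic analysis, geometry, and number theory, Johns Hopkins, 1989.

[Ge] D. Geraghty, *Modularity lifting theorems for ordinary Galois representations*, Math. Ann. 373 (2019).

[He] G. Henniart, *Induction automorphe globale pour les corps de nombres*, Bull. Soc. Math. France 140 (2012).

[HLTT] M. Harris, K.-W. Lan, R. Taylor, J. Thorne, *On the rigid cohomology of certain Shimura varieties*, Res. Math. Sci. 3 (2016).

[HSBT] M. Harris, N. Shepherd-Barron, R. Taylor, *A family of Calabi–Yau varieties and potential automorphy*, Ann. of Math. 171 (2010).

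[Ka] N. Katz, *Exponential sums and differential equations*, Ann. of Math. Studies 124 (1990).

[Ma] K. Matsumoto, *On the potential automorphy and the local-global compatibility for the monodromy operators at $p\ne l$ over CM fields*, arXiv:2312.01551.

[MB] L. Moret-Bailly, *Groupes de Picard et problèmes de Skolem II*, Ann. Sci. ÉNS 22 (1989).

[Q1] L. Qian, *Potential automorphy for $GL_n$*, Invent. Math. 231 (2023). Numbering and comments refer to the April 2021 version, arXiv:2104.09761.

[Q2] L. Qian, *Ordinarity of local Galois representation arising from Dwork motives*, arXiv:2103.00106.

[Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Va] I. Varma, *Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\ne p$*, Forum Math. Sigma 12 (2024).

[Ya] T. Yamauchi, *The residual monodromy for the Dwork family in even characteristic and its applications to Galois representations*, arXiv:2506.23938.
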